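\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Homeo}{\operatorname{Homeo}}

\begin{document}

\title[Locally conical spaces]{Homogeneous locally conical spaces without local compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 54H15, 54E52; Secondary 57S05, 55R80}

\begin{abstract}
We allow cones over arbitrary metrizable bases and prove three theorems. The first answers a question in a paper of Ancel and Bellamy, who treated compact bases.
\begin{theorem}
Let $X$ be a locally homogeneous, locally conical, metrizable Baire space. Then $X$ is strongly locally homogeneous. If $X$ is connected and is not a $1$-manifold, then $X$ is strongly $n$-homogeneous for every $n$, by homeomorphisms isotopic to the identity. If $X$ is Polish, then $X$ is countable dense homogeneous.
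\end{theorem}
\noindent The second describes what happens without the Baire hypothesis.
\begin{theorem}
\emph{(a)} A $2$-homogeneous locally conical metrizable space other than a $1$-manifold is strongly $n$-homogeneous for every $n$.
\emph{(b)} There is a $\sigma$-compact, path connected, homogeneous, locally conical metric space that is not $2$-homogeneous, not strongly locally homogeneous and not countable dense homogeneous.
\end{theorem}
\noindent The third adds parameters, and strengthens the result for compact bases as well.
\begin{theorem}
For $X$ as in Theorem 1, evaluation at $n$ distinct points is a Serre fibration from $\Homeo(X)$ to the configuration space $F_n(X)$. If $X$ is finite-dimensional, this map has continuous local sections over its image.
\end{theorem}
\end{abstract}

\maketitle

\section{Introduction}

All spaces are metrizable and nonempty. We begin with the terminology of the three theorems.

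\begin{definition}
A \emph{cone chart} in $X$ with \emph{vertex} $p$ is a map $\phi:Y\times(0,\infty]\to X$ with open image $U$ such that
\begin{itemize}
\item $\phi(Y\times\{\infty\})=\{p\}$,
\item $\phi$ carries $Y\times(0,\infty)$ homeomorphically onto $U-\{p\}$, and
\item the sets $\phi(Y\times(t,\infty])$, $t>0$, form a neighborhood basis at $p$.
\end{itemize}
$X$ is \emph{locally conical} if each of its points is the vertex of a cone chart.
\end{definition}

This is the notion of chart proposed in Section 4 of \cite{AB}. When $Y$ is compact, $U$ is the usual open cone over $Y$.

\begin{definition}
$X$ is \emph{locally homogeneous} if any two points $x,y$ have open neighborhoods that are homeomorphic by a map taking $x$ to $y$. It is \emph{strongly locally homogeneous} if it has a basis of open sets $U$ such that any point of $U$ can be taken to any other by a homeomorphism of $X$ that is the identity off $U$.
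\end{definition}

A locally homogeneous space is locally conical as soon as it has one cone chart.

\begin{definition}
$X$ is \emph{$n$-homogeneous} if its homeomorphism group is transitive on $n$-element subsets, and \emph{strongly $n$-homogeneous} if the group is transitive on the space $F_n(X)\subset X^n$ of $n$-tuples of distinct points. \emph{Homogeneous} means $1$-homogeneous. A separable space is \emph{countable dense homogeneous} if the group is transitive on countable dense subsets.
\end{definition}

The group $\Homeo(X)$ carries the compact-open topology. An \emph{isotopy} is a homeomorphism $(x,s)\mapsto(h_s(x),s)$ of $X\times[0,1]$ with $h_0=\id$.

Ancel and Bellamy \cite{AB} proved that a homogeneous separable metric space having cone charts with compact bases is countable dense homogeneous, and that it is strongly $n$-homogeneous for all $n$ if it is connected and not a $1$-manifold. In Section 4 of their paper they record the referee's question whether this extends to separable complete metric spaces. They identify the obstacle as their use of the Effros theorem, in the form given in \cite{A}. This obstacle is real for general spaces: van Mill \cite{vM} later than \cite{A} constructed a homogeneous Polish space on which no separable metrizable group acts transitively.

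Theorem 1 answers the question affirmatively. Its proof applies the Baire category theorem to the charts themselves and needs no topology on a group. For the first two conclusions, neither separability nor completeness is required. One would next hope to drop the Baire hypothesis too. Theorem 2 shows that this is impossible, and that $2$-homogeneity is exactly what is then needed for strong $n$-homogeneity.

We use two published results about countable dense homogeneity. Every strongly locally homogeneous Polish space has this property (\cite{BP}; see also \cite{ACM}). A separable metric space that has it, and is Borel in its completion, is completely metrizable \cite{HZ}. With Theorem 1 they give the following.

\begin{corollary}
A homogeneous locally conical separable metric space that is Borel in its completion is countable dense homogeneous if and only if it is completely metrizable.
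\end{corollary}

The proof of Theorem 3 extends the Fadell--Neuwirth theorem \cite{FN} beyond manifolds.

\begin{corollary}
If $X$ is as in Theorem 1 and is finite-dimensional, then the projection $F_{n+1}(X)\to F_n(X)$ is locally trivial. This applies to finite-dimensional homogeneous compact suspensions and to homogeneous locally conical Euclidean neighborhood retracts.
\end{corollary}

Finite dimension is needed here and in the last sentence of Theorem 3, by an argument going back to Fadell \cite{F}. The Hilbert cube $Q$ satisfies the hypotheses of Theorem 1. Local sections of $\Homeo(Q)\to Q$ would make $F_2(Q)\to Q$ locally trivial, hence trivial. A section of this bundle would give a self-map of $Q$ without fixed points.

Two further antecedents should be mentioned. Bales \cite{Ba} derived $n$-homogeneity from strong local homogeneity under a non-separation hypothesis. For Busemann $G$-spaces, isotopies moving one point to another are constructed from geodesics in \cite{BHR}.

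\section{Cone charts and their orbits}

Throughout this section $X$ is locally conical. Let $\phi$ be a cone chart with image $U$ and vertex $p$. Call $t$ the \emph{height} of $\phi(y,t)$, call the sets $\phi(\{y\}\times(0,\infty))$ \emph{rays}, and write
\[
\phi_{>t}=\phi(Y\times(t,\infty]),\qquad \phi_{\ge t}=\phi(Y\times[t,\infty]).
\]
Height is continuous on $U$. For large $t$ the closure of $\phi_{\ge t}$ in $X$ lies in $U$, so $\phi_{\ge t}$ is closed in $X$. Replacing $\phi(y,t)$ by $\phi(y,t+T)$ makes this true for all $t>0$, and makes $U$ as small as we wish. \emph{From now on, charts are required to have all the sets $\phi_{\ge t}$ closed in $X$.} We call these sets \emph{balls}.

Let $\lambda$ be an increasing homeomorphism of $(0,\infty]$ that is the identity near $0$. The map $\phi(y,t)\mapsto\phi(y,\lambda(t))$, extended by the identity, is a homeomorphism of $X$, which we call \emph{$\phi$-radial}. Linear interpolation between $\id$ and $\lambda$ gives a \emph{radial isotopy}.

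\begin{definition}
$\Gamma(\phi)$ is the group of homeomorphisms of $X$ that are the identity off $\phi_{\ge t}$ for some $t>0$, and $O(\phi)$ is the orbit of $p$ under $\Gamma(\phi)$. For open $W\subset X$, $G(W)$ is the group generated by the homeomorphisms that are the identity off some ball contained in $W$. We write $x\sim_W y$ if an element of $G(W)$ takes $x$ to $y$.
\end{definition}

Radial homeomorphisms show that $O(\phi)$ is the union of $\{p\}$ and some rays. Also $hG(W)h^{-1}=G(h(W))$ for every homeomorphism $h$ of $X$.

Here is the plan. Lemma 1 moves the vertex of one chart to the vertex of another when their balls are suitably nested. Lemma 2 relates the groups $G(W)$ to isotopies. Lemma 3 finds, by category, a point near which many vertices have charts of a uniform size. Lemma 4 shows that $O(\phi)=U$ when all points are of this kind, and this replaces the Effros theorem. Lemmas 5 and 6 let us move a point while avoiding a finite set.

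The first lemma is a version of Lemma 1 of \cite{AB} for arbitrary bases. Like that lemma, it rests on the infinite repetition method of \cite{M}, \cite{Br} and \cite{Kw}.

\begin{lemma}
Let $\phi,\psi$ be charts with vertices $p,q$. Suppose that $b<b'$ and
\[
q\in\phi_{>c},\qquad \phi_{\ge c}\subset\psi_{\ge b'},\qquad \psi_{\ge b}\subset\phi_{\ge a}.
\]
Then some homeomorphism of $X$ takes $p$ to $q$ and is the identity off $\phi_{\ge a}$.
\end{lemma}

\begin{proof}
Put $C=\phi_{\ge a}$. The inclusions force $a<c$. Choose $c'>c$ with $q\in\phi_{>c'}$, and $k>0$ with $\psi_{\ge b'+k}\subset\phi_{\ge c'}$. Choose homeomorphisms as follows:
\begin{itemize}
\item $\gamma$ is $\phi$-radial, takes height $a$ to height $c$, and fixes heights $\ge c'$;
\item $\sigma$ is $\phi$-radial, fixes heights $\le a$, and adds $c'-c$ to heights $\ge c$;
\item $\beta$ is $\psi$-radial, fixes heights $\le b$, and adds $k$ to heights $\ge b'$.
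\end{itemize}
Let $S=\gamma\sigma$ and $R=\gamma\beta$. Both agree with $\gamma$ off $C$, and $S(C)=R(C)=\phi_{\ge c}\subset C$. Moreover $S=\sigma$ on $\phi_{\ge c}$ and $R=\beta$ on $\psi_{\ge b'}$. Hence $S(p)=p$, $R(q)=q$, and for $n\ge1$,
\[
S^n(C)=\phi_{\ge c+(n-1)(c'-c)},\qquad R^n(C)\subset\psi_{\ge b'+(n-1)k}.
\]
Since $p$ and $q$ are interior to $C$, the sets $S^n(C)$ and $R^n(C)$ form decreasing bases of closed neighborhoods at $p$ and $q$, respectively.

For $n\ge0$ define $h=R^nS^{-n}$ on $X-S^n(C)$. These definitions are compatible: if $x\notin S^n(C)$, then $S^{-n-1}x\notin C$, so $RS^{-n-1}x=S^{-n}x$. They give a homeomorphism $X-\{p\}\to X-\{q\}$ that is the identity off $C$. Set $h(p)=q$. Then $h(S^n(C))=R^n(C)$ for all $n$, so $h$ is continuous at $p$ and $h^{-1}$ is continuous at $q$.
\end{proof}

\begin{lemma}
Let $W\subset X$ be open.
\begin{enumerate}
\item[(a)] Every element of $G(W)$ is the end of an isotopy that is the identity off $W$.
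\item[(b)] If $h_s$ is an isotopy and $h_s(x)\in W$ for $s_0\le s\le s_1$, then $h_{s_0}(x)\sim_W h_{s_1}(x)$.
\item[(c)] Two points of a ray are $\sim_W$ equivalent if $W$ contains the segment between them.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is the Alexander trick. It suffices to treat a generator $h$ that is the identity off $\phi_{\ge t}\subset W$. For $0\le s<\infty$ let $\delta_s$ be the radial homeomorphism that fixes heights $\le t/2$, adds $s$ to heights $\ge t$, and is linear in between. Then $\delta_sh\delta_s^{-1}$ is the identity off $\phi_{\ge t+s}$. These balls shrink to the vertex. So the family and its inverse extend continuously by the identity at $s=\infty$.

(b) Fix $r\in[s_0,s_1]$, and put $p=h_r(x)$ and $k_s=h_sh_r^{-1}$. Take a chart $\phi$ with vertex $p$ and $\phi_{\ge1}\subset W$. By joint continuity of $k_s$ and of $k_s^{-1}$ at $(p,r)$, we can choose first $b$ and then $c$ so that, for all $s$ near $r$,
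\[
k_s(\phi_{\ge b})\subset\phi_{\ge1},\qquad k_s^{-1}(\phi_{\ge c})\subset\phi_{\ge b+1},\qquad k_s(p)\in\phi_{>c}.
\]
Lemma 1 with $\psi=k_s\phi$ gives $h_r(x)\sim_W h_s(x)$. Thus the class of $h_s(x)$ is locally constant in $s$.

(c) Apply (b) to a radial isotopy.
\end{proof}

For $P,W\subset X$, let $A(P,W)$ be the set of points of $P$ that are vertices of charts $\psi$ with image in $W$ and with $P\subset\psi_{\ge1}$. Lemma 1, with $b=1/2$ and $b'=1$, has the following consequence.

\begin{enumerate}
\item[$(*)$] If $\phi_{\ge c}\subset P$ and $W\subset\phi_{\ge a}$, then the vertex of $\phi$ can be taken to any point of $A(P,W)\cap\phi_{>c}$ by a homeomorphism that is the identity off $\phi_{\ge a}$.
\end{enumerate}

\begin{definition}
Let $y\in D\subset X$. The point $y$ is \emph{typical for $D$} if for every neighborhood $W$ of $y$ in $X$ there is an open set $P\ni y$ such that $A(P,W)\cap D$ is dense in $P\cap D$. It is \emph{typical} if it is typical for $X$.
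\end{definition}

\begin{lemma}
Every Baire subspace $D$ of $X$ contains a point that is typical for $D$. If $y$ is typical for $D$ and $\phi$ has vertex $y$, then $O(\phi)\cap D$ is dense in a neighborhood of $y$ in $D$.
\end{lemma}

\begin{proof}
Fix a metric, and write $B(x,r)$ for the open $r$-neighborhood of $x$. Let $E_{m,n}$ be the set of $x\in D$ that are vertices of charts $\psi$ with image in $B(x,1/m)$ and with $B(x,1/n)\subset\psi_{\ge1}$. For fixed $m$ these sets cover $D$. Hence
\[
D_m=\bigcup_n\operatorname{int}_D\operatorname{cl}_D E_{m,n}
\]
is open and dense in $D$. Choose $y\in\bigcap_mD_m$.

Given a neighborhood $W$ of $y$, choose $m$ with $B(y,2/m)\subset W$. Then choose $n$ and an open set $P$ with
\[
y\in P\subset B(y,1/(2n)),\qquad P\cap D\subset\operatorname{cl}_DE_{m,n}.
\]
Let $x\in E_{m,n}\cap P$, with corresponding chart $\psi$. Then $P\subset B(x,1/n)\subset\psi_{\ge1}$. In particular $y\in B(x,1/m)$, so the image of $\psi$ lies in $W$. Thus $E_{m,n}\cap P\subset A(P,W)$, and $y$ is typical for $D$.

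For the second assertion, take $W=\phi_{>1}$, a corresponding $P$, and $c$ with $\phi_{\ge c}\subset P$, and apply $(*)$.
\end{proof}

\begin{lemma}
If $X$ is locally homogeneous and Baire, then $O(\phi)$ is the whole image of $\phi$, for every chart $\phi$.
\end{lemma}

\begin{proof}
By Lemma 3 some point is typical. Let $f:N\to N'$ be a homeomorphism of open subsets of $X$. If the closure of $W'$ lies in $N'$, then $f$ carries charts with image in $f^{-1}(W')$ to charts with image in $W'$, and their balls remain closed in $X$. So $f$ takes typical points to typical points. Hence every point of $X$ is typical.

Let $\phi$ have image $U$ and vertex $p$. By Lemma 3, $O(\phi)$ is dense near $p$. Since it is invariant under radial homeomorphisms, it is dense in $U$.

Let $y\in U$. Choose $a>0$ and a chart $\eta$ with vertex $y$ such that $\eta_{\ge1}\subset\phi_{\ge a}$. Put $W=\eta_{>1}$. Choose an open $P\ni y$ in which $A(P,W)$ is dense, and $c$ with $\eta_{\ge c}\subset P$. By density of $O(\phi)$, there is $g\in\Gamma(\phi)$ with $g(p)\in\eta_{>c}$.

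The chart $\chi=g\phi$ has vertex $g(p)$, and $\chi_{\ge t}=\phi_{\ge t}$ for all small $t$. Therefore $\Gamma(\chi)=\Gamma(\phi)$, and $W\subset\chi_{\ge t}$ for small $t$. Choose $c'$ with $\chi_{\ge c'}\subset\eta_{>c}$, and choose
\[
q\in A(P,W)\cap\chi_{>c'}.
\]
By $(*)$ applied to $\chi$, an element of $\Gamma(\phi)$ takes $g(p)$ to $q$. By $(*)$ applied to $\eta$, a homeomorphism that is the identity off $\eta_{\ge1}$ takes $y$ to $q$. This homeomorphism also lies in $\Gamma(\phi)$. Thus $y\in O(\phi)$.
\end{proof}

The next two lemmas do not assume that $X$ is Baire.

\begin{lemma}
If $X$ is homogeneous and is not a $1$-manifold, then every $O(\phi)$ contains infinitely many rays.
\end{lemma}

\begin{proof}
Let $\phi$ have base $Y$, image $U$ and vertex $p$. A locally conical space is locally path connected. Since $Y\times(0,\infty)$ is homeomorphic to an open subset of $X$, the space $Y$ is locally path connected too. An isolated point of $Y$ would give an open subset of $X$ homeomorphic to $\mathbb R$, making $X$ a $1$-manifold. So $Y$ contains an arc, and $X$ contains a $2$-cell $D$.

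By Lemma 3, some point is typical for $D$. After moving $D$ by a homeomorphism of $X$, we may assume this point is $p$. Then $O(\phi)\cap D$ is dense in a neighborhood of $p$ in $D$. If $O(\phi)$ had finitely many rays, it would be closed in $U$ and of dimension at most $1$, yet it would contain a nonempty open subset of $D$. This is impossible.
\end{proof}

\begin{lemma}
Suppose $G(X)$ is transitive on $X$ and $X$ is not a $1$-manifold. Then $G(X)$ is transitive on $F_n(X)$ for every $n$.
\end{lemma}

\begin{proof}
We first show that if $W$ is open, $p\in W$, $x,y\in W-\{p\}$ and $x\sim_Wy$, then $x\sim_{W-\{p\}}y$.

Lemma 2(a) gives an isotopy whose track $\alpha(s)=h_s(x)$ runs from $x$ to $y$ in $W$. If $\alpha$ misses $p$, use Lemma 2(b). Otherwise take a chart $\phi$ with vertex $p$ and image $U\subset W$. Let $s_0$ and $s_1$ be the first and last times at which $\alpha=p$. Put $a=\alpha(s_0-\epsilon)$ and $b=\alpha(s_1+\epsilon)$, where $\epsilon>0$ is so small that $\alpha$ maps $[s_0-\epsilon,s_0]$ and $[s_1,s_1+\epsilon]$ into $\phi_{>1}$. By Lemma 2(b),
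\[
x\sim_{W-\{p\}}a,\qquad b\sim_{W-\{p\}}y,\qquad a,b\in O(\phi).
\]
It remains to prove $a\sim_{U-\{p\}}b$. If $a$ and $b$ lie on one ray, this is Lemma 2(c). If not, Lemma 5 gives $c\in O(\phi)$ on a third ray. Choose $V=\phi_{>t}$ missing $a,b,c$.

For each $z\in\{a,b,c\}$ there is $g$ taking $p$ to $z$ that is the identity off some ball of $\phi$. Conjugate $g$ by a radial homeomorphism that carries this ball into $V$. This shows that $p\sim_Vz'$ for a point $z'$ on the ray of $z$. Sliding along the three rays by Lemma 2(c), we obtain
\[
a\sim_{U-\{c\}}b,\qquad c\sim_{U-\{a,b\}}p.
\]
Take $k\in G(U-\{a,b\})$ with $k(c)=p$. It fixes $a$ and $b$ and preserves $U$. Conjugating the first relation by $k$ gives $a\sim_{U-\{p\}}b$, as required.

By induction on the size of a finite set $F$, it follows that $G(X-F)$ is transitive on $X-F$. Now let $(p_i),(q_i)\in F_n(X)$. Inductively, some $g\in G(X)$ takes $p_i$ to $q_i$ for $i<n$. Follow $g$ by an element of $G(X-\{q_1,\dots,q_{n-1}\})$ taking $g(p_n)$ to $q_n$.
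\end{proof}

\section{The proofs of Theorems 1 and 2}

\begin{proof}[Proof of Theorem 1]
The images of charts form a basis for $X$, so Lemma 4 shows that $X$ is strongly locally homogeneous. It also shows that the orbits of $G(X)$ are open. If $X$ is connected, there is only one orbit, and Lemmas 6 and 2(a) give the second assertion. The last assertion follows from the first by \cite{BP}.
\end{proof}

\begin{proof}[Proof of Theorem 2(a)]
Two points on a ray are $\sim_X$ equivalent. By $2$-homogeneity, this pair can be carried onto any other pair. As $G(X)$ is normal in $\Homeo(X)$, it is transitive on $X$. Apply Lemma 6.
\end{proof}

\begin{proof}[Proof of Theorem 2(b)]
The example is a branching union of Hilbert cubes.

\smallskip\noindent\emph{The space.}
Let $T$ be the vertex set of the $3$-regular tree, and fix an end of the tree. Each vertex has one \emph{parent}, its neighbor toward that end, and two \emph{children}. Write $u\le v$ if $u$ is $v$ or an ancestor of $v$. Choose a level function $\ell:T\to\mathbb Z$ that increases by $1$ from parent to child, and put $w(u)=\min\{1,2^{\ell(u)}\}$.

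Let $Q_v$ be the set of functions $x:T\to[0,1]$ that vanish off $\{u:u\le v\}$. Define
\[
X=\bigcup_{v\in T}Q_v-\{0\},\qquad d(x,y)=\sum_{u\in T}w(u)\,|x(u)-y(u)|.
\]
The weights are summable over $\{u:u\le v\}$. So $d$ is finite, each $Q_v$ is a Hilbert cube, and $X$ is $\sigma$-compact. The sets $Q_v-\{0\}$ are convex. Any two of them meet, because any two vertices have a common ancestor. Thus $X$ is path connected.

The support of each $x\in X$ is a chain with a largest element $\tau(x)$. Put $S_v=\{x:\tau(x)=v\}$. An automorphism of the tree fixing the chosen end changes $\ell$ by a constant. It therefore induces a bi-Lipschitz homeomorphism of $X$. These homeomorphisms permute the sets $S_v$ transitively. Fix $v$ with $\ell(v)=0$, and write $S=S_v$.

\smallskip\noindent\emph{$X$ is locally conical.}
The open set $N=\{x\in X:x(v)>0\}$ is the product $S\times C$, with the sum metric. Here $C$ is the set of functions from the proper descendants of $v$ to $[0,1]$ whose support is a finite, possibly empty, chain. It carries the $\ell^1$ metric. The formula $(z,t)\mapsto e^{-t}z$, for $z\in C$ of norm $1$, defines a chart in $C$ with vertex $0$.

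The Hilbert cube is homogeneous, and it is homeomorphic to its cone because all infinite-dimensional compact convex subsets of Hilbert space are homeomorphic \cite{Ke}. Hence its open subset $S$ is locally homogeneous and locally conical.

A product of two chart images is again a chart image. As base take the pairs whose smaller height is $1$, and send a pair and a number $t$ to the pair obtained by adding $t-1$ to both heights. Thus every point of $S=S\times\{0\}$ is a vertex in $X$. By symmetry, every point of $X$ is a vertex.

\smallskip\noindent\emph{$X$ is homogeneous.}
Two given points of $S$ lie in the convex open subset $S^\epsilon=\{x\in S:x(v)>\epsilon\}$ for some $\epsilon>0$. Lemma 4, applied to the locally compact space $S$, shows that the classes of $\sim_{S^\epsilon}$ are open. So some homeomorphism $g$ of $S$ takes one point to the other and is the identity off $S^\epsilon$. The map $g\times\id_C$ on $N$ extends by the identity to a homeomorphism of $X$. Together with the tree automorphisms, this proves homogeneity.

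\smallskip\noindent\emph{$X$ is not $2$-homogeneous.}
Call a pair $\{x,y\}$ \emph{divided} if some closed, locally compact set $K\subset X-\{x,y\}$ meets every path from $x$ to $y$. Homeomorphisms preserve this property. Let $e_u$ be the indicator function of the vertex $u$.

Let $v',v''$ be the children of $v$. The set $K=Q_v-\{0\}$ is closed in $X$ and locally compact. The set
\[
M=\{x\in X:x(u)>0\text{ for some }u\ge v'\}
\]
is open and misses $K$. If $x\notin K\cup M$, then $\tau(x)$ is incomparable with $v'$, so the neighborhood $\{y:y(\tau(x))>0\}$ of $x$ misses $M$. Hence $M$ is open and closed in $X-K$. It contains $e_{v'}$, while $e_{v''}\notin K\cup M$. So $\{e_{v'},e_{v''}\}$ is divided.

Now let $x,y$ be distinct points of $S$, and let $J\subset S$ be the segment joining them. Let $K\subset X-\{x,y\}$ be any closed, locally compact set. The compact set $J\cap K$ has a compact neighborhood in $K$. Consequently there is $\delta\in(0,1)$ such that
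\[
K'=\{z\in K:d(z,J)\le\delta\}
\]
is compact and both $x$ and $y$ are at distance greater than $\delta$ from $K$. As $u$ ranges over the proper descendants of $v$, the segments $J+\delta e_u$ lie in $X$, within $\delta$ of $J$, and at mutual distance at least $2\delta$. Only finitely many can meet $K'$, so one of them misses $K$. For this $u$, the polygonal path through
\[
x,\quad x+\delta e_u,\quad y+\delta e_u,\quad y
\]
lies in $X-K$. Thus $\{x,y\}$ is not divided, and $X$ is not $2$-homogeneous.

\smallskip\noindent\emph{The remaining properties.}
If $X$ were strongly locally homogeneous, the orbits of $G(X)$ would be open. Then $G(X)$ would be transitive, and Lemma 6 would make $X$ $2$-homogeneous. So $X$ is not strongly locally homogeneous. By Theorem 1 it is not Baire, hence not completely metrizable. Being $\sigma$-compact, it is not countable dense homogeneous \cite{HZ}.
\end{proof}

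\section{The proof of Theorem 3}

In this section $X$ is as in Theorem 1, $\phi$ is a chart with vertex $p$, and $Z$ is a space of finite covering dimension $m$. A \emph{family} is a homeomorphism of $Z\times X$ of the form $(z,x)\mapsto(z,H_z(x))$. For $\Omega\subset Z\times X$, write $\Omega_z=\{x:(z,x)\in\Omega\}$.

Lemma 7 shrinks a ball around a point that varies with $z$. Lemma 8 repeats this until the vertex reaches that point. We use Ostrand's theorem that every open cover of $Z$ has an open refinement that is the union of $m+1$ collections of pairwise disjoint sets \cite{E}. The use of one collection at each of several successive scales follows the idea of Haver's property C \cite{H}.

\begin{lemma}
Let $t\ge1$, let $g:Z\to\phi_{>t+1}$ be continuous, and let $\Omega$ be an open neighborhood of the graph of $g$. There is a family $L$ such that each $L_z$ is the identity off $\phi_{\ge t}$ and
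\[
g(z)\in L_z(\phi_{>t+2}),\qquad L_z(\phi_{\ge t+1})\subset\Omega_z.
\]
\end{lemma}

\begin{proof}
Put $C=\phi_{\ge t+1/2}$. We claim that for every open neighborhood $\Omega'$ of the graph there is a locally finite open cover $\mathcal V$ of $Z$, with an isotopy $D^V$ and an open set $F_V\subset X$ for each $V\in\mathcal V$, such that
\begin{enumerate}
\item[(i)] each $D^V_s$ is the identity off $\phi_{\ge t}$ and on $F_V$, and maps $C$ into $C$;
\item[(ii)] $g(\overline V)\subset F_V$ and $V\times D^V_1(C)\subset\Omega'$.
\end{enumerate}
Indeed, let $z\in Z$. Apply Lemma 4 to the part of $\phi$ above height $t+1/2$. This gives a homeomorphism $k$ with $k(p)=g(z)$ that is the identity off $C$. The chart $\chi=k\phi$ has $\chi_{\ge t}=\phi_{\ge t}$ and $\chi_{\ge t+1/2}=C$. Choose $r>t+1$ and a neighborhood $V$ of $z$ with $V\times\chi_{\ge r}\subset\Omega'$ and $g(\overline V)\subset\chi_{>r+1}$. Let $F_V=\chi_{>r+1}$. Let $D^V$ be a $\chi$-radial isotopy that fixes heights $\le t$ and $\ge r+1$ and raises height $t+1/2$ to $r$. Passing to a locally finite refinement proves the claim.

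Start with $\Omega^0=\Omega$. For $j=0,\dots,m$, apply the claim to $\Omega^j$ to get $\mathcal V_j$, and set
\[
\Omega^{j+1}=\Omega^j-\bigcup_{V\in\mathcal V_j}\overline V\times(X-F_V).
\]
This is again an open neighborhood of the graph. Ostrand's theorem, applied to a common refinement of the $\mathcal V_j$, gives collections $\mathcal W_j$ of pairwise disjoint open sets that together cover $Z$, with each $W\in\mathcal W_j$ contained in some $V(W)\in\mathcal V_j$. Choose continuous functions $u_j:Z\to[0,1]$ with closed support in $\bigcup\mathcal W_j$ and with $\max_ju_j=1$ everywhere.

Define $M^j_z=D^{V(W)}_{u_j(z)}$ for $z\in W\in\mathcal W_j$, and $M^j_z=\id$ for all other $z$. Then $M^j$ is a family. Each $M^j_z$ maps $C$ into $C$ and fixes $\Omega^{j+1}_z$ pointwise. If $u_j(z)=1$, it maps $C$ into $\Omega^j_z$.

Let $M=M^0M^1\cdots M^m$. Then $M_z$ fixes $g(z)$. Given $z$, choose $j$ with $u_j(z)=1$. The factors with index greater than $j$ map $C$ into $C$. The factor $M^j_z$ maps $C$ into $\Omega^j_z$. The factors with index $i<j$ fix $\Omega^j_z\subset\Omega^{i+1}_z$ pointwise. So $M_z(C)\subset\Omega_z$.

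Finally, let $\delta$ be a $\phi$-radial homeomorphism that fixes heights $\le t$ and takes $t+1$ to $t+1/2$ and $t+2$ to $t+1$. Then $L_z=M_z\delta$ has the required properties.
\end{proof}

\begin{lemma}
For every continuous $f:Z\to\phi_{>2}$ there is a family $H$ such that $H_z(p)=f(z)$ and $H_z$ is the identity off $\phi_{\ge1}$.
\end{lemma}

\begin{proof}
Put $K^0=\id$. We construct families $K^n$, $n\ge1$, with $K^n_z=K^{n-1}_z$ off $\phi_{\ge n}$ and
\begin{equation}\label{shrink}
f(z)\in K^n_z(\phi_{>n+2}),\qquad K^n_z(\phi_{\ge n+1})\subset B(f(z),1/n).
\end{equation}
Given $K^{n-1}$, apply Lemma 7 with $t=n$, $g(z)=(K^{n-1}_z)^{-1}f(z)$ and
\[
\Omega=\{(z,x):K^{n-1}_z(x)\in B(f(z),1/n)\},
\]
and put $K^n=K^{n-1}L$.

Define $H=K^n$ on $Z\times(X-\phi_{\ge n+1})$. These definitions are compatible. By \eqref{shrink}, they give a homeomorphism from $Z\times(X-\{p\})$ onto the complement of the graph of $f$. Set $H_z(p)=f(z)$. Then $H_z(\phi_{\ge n+1})=K^n_z(\phi_{\ge n+1})$. So \eqref{shrink} and the continuity of $f$ show that $H$ is continuous along $Z\times\{p\}$. The open neighborhood $K^n(Z\times\phi_{>n+1})$ of the graph is carried by $H^{-1}$ into $Z\times\phi_{\ge n+1}$. Hence $H^{-1}$ is continuous along the graph.
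\end{proof}

\begin{proof}[Proof of Theorem 3 and Corollary 2]
Let $e:\Homeo(X)\to F_n(X)$ be the evaluation map. Since all spaces are metrizable, a map $Z\to\Homeo(X)$ is continuous exactly when the associated map $Z\times X\to X$ is.

Given $q=(q_1,\dots,q_n)\in F_n(X)$, choose charts $\phi^i$ with vertices $q_i$ and disjoint images, and put $N=\prod_i\phi^i_{>2}$. For finite-dimensional $Z$ and continuous $f:Z\to N$, compose the $n$ families provided by Lemma 8. This gives a family $H$ with $H_z(q)=f(z)$, where $H_z$ acts coordinatewise.

Take $Z=[0,1]^k\times[0,1]$, and let $\tilde f$ be a lift of $f(\cdot,0)$. Then
\[
(z,s)\mapsto H_{(z,s)}H_{(z,0)}^{-1}\tilde f(z)
\]
is a lift of $f$ extending $\tilde f$. So $e$ is a Serre fibration over $N$. This property is local in the base, so $e$ is a Serre fibration.

If $X$ is finite-dimensional, so is $N$, and we may take $Z=N$ and $f=\id$. If $q=e(h)$, then $z\mapsto H_zh$ is a section of $e$ over $N$. For any $q$, the map $H$ carries $N\times(X-\{q_1,\dots,q_n\})$ homeomorphically onto the part of $F_{n+1}(X)$ lying over $N$. This proves Corollary 2.
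\end{proof}

\section{Questions}

These theorems do not decide whether the spaces involved are manifolds. In particular they do not settle the conjecture of de Groot \cite{dG} that a finite-dimensional absolute suspension is a sphere. Theorem 1 suggests a counterpart for noncompact bases, which we also leave open: \emph{if a homogeneous locally conical Polish absolute neighborhood retract is not locally compact, must it be a Hilbert space manifold?} The homogeneous fake Hilbert space of \cite{ACM} shows that some hypothesis such as local conicality is needed.

\end{document}
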